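# Mass deformations of logahoric Higgs moduli by reduction at a single residue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Kydonakis and Zhao on mass deformations of logahoric Higgs moduli. These describe the symplectic leaves, compare them with a family of parabolic reductions, and show that the periods of the family are linear. All three follow from one identity, obtained by fixing a residue instead of its orbit. The comparison theorem is obtained for every mass, including nonzero nonregular masses.

## 1. Introduction

### Previous results

Theorems A, B and C below are due to Kydonakis and Zhao [KZ26], who prove the comparison in Theorem B for regular masses and for mass zero. To my knowledge, theirs is the only existing proof of the three theorems in this generality.

For abstract principal bundles, Theorem A is classical [W, MP]. The Lie-theoretic background is the theory of induced orbits [LS, B], and the model for Theorem C is [DH].

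In type A there are related results on larger moduli spaces. Logares and Martens [LM] show that forgetting flags is Poisson and generically finite. Lee and Lee [LL] show that it gives symplectomorphisms onto leaves when the residue is scalar on each graded piece. For such residues, Dimakis, Fredrickson and Yae [DFY] prove that the hyperkähler periods vary affinely. These works do not cover general reductive groups with nonzero nilpotent Levi residue.

### What is new

The proof in [KZ26] works over whole residue orbits. Each symplectic form then has a Kirillov–Kostant–Souriau (KKS) term, which must be followed through every construction. We work on a single fibre of the moment map, where that term vanishes. This gives the following simplifications.

| Step | In [KZ26] | Here |
|---|---|---|
| Leaves | Descend a two-form, compute its kernel, and compute the bracket in charts | One orthogonal complement gives both the leaf and its form |
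| Regular fibres | Polynomial inversion along a root filtration | An equality of tangent spaces |
| Finite cover | Cite the Lusztig–Spaltenstein theorem, exclude boundary orbits, then deduce finiteness, homogeneity and étaleness | A dimension count identifies the cover with $G/P_y\to G/G_y$ and also proves the cited dimension formula |
| Symplectic comparison | Compare the cotangent terms and the KKS terms | Both forms pull back to $-d\lambda$ |
| Periods | Minimal coupling formula, Jacobson–Morozov theorem and a scaling action | The one-form $\lambda$ descends, and changing the mass translates it |

The contribution is this shorter argument, together with the extension of the comparison to all masses. The tools are classical: point reduction [MW], degeneration of orbits in the manner of Borho and Kraft [BK], and translation by a connection form [K]. The cotangent charts, the reduction by the unipotent radical and the moduli-theoretic check in §6 are standard, and appear in [KZ26] as well. No result of [KZ26] is assumed.

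Apart from the basic structure of reductive and parabolic groups, the proofs use two textbook facts.

* A complex reductive Lie algebra has finitely many nilpotent orbits [CM].
* For a dominant morphism $D\to T$ of irreducible varieties, every nonempty fibre has dimension at least $\dim D-\dim T$, with equality for a general fibre.

## 2. Statements

Spaces are separated algebraic spaces of finite type over $\mathbb C$. Principal bundles carry right actions and are étale locally trivial.

Let $G$ be a connected reductive group. Identify $\mathfrak g$ with $\mathfrak g^*$ by a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$. Write $g\cdot y$ for the adjoint action and $G_y$ for a stabilizer.

Let $\mathcal U\to\mathcal B$ be **any** principal $G$-bundle over a nonempty smooth connected base. In [KZ26], $G$ is the level group $G_D$ and $\mathcal U$ is the space of regularly stable parahoric torsors with a level structure. We check in §6 that this is such a bundle.

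On $T^*\mathcal U$, let $\lambda$ be the tautological one-form and put $\omega=-d\lambda$. Let $a^\#$ be the vector field generated by $a\in\mathfrak g$. The moment map $\mu:T^*\mathcal U\to\mathfrak g$ satisfies
$$
\langle\mu,a\rangle=\lambda(a^\#),\qquad 
\iota_{a^\#}\omega=d\langle\mu,a\rangle,\qquad 
\mu(xg)=g^{-1}\cdot\mu(x).
$$
The bracket of invariant functions makes $\mathcal P=T^*\mathcal U/G$ a Poisson space. For an adjoint orbit $\mathcal O$, put $\mathcal L_{\mathcal O}=\mu^{-1}(\mathcal O)/G$.

**Theorem A.** *Each $\mathcal L_{\mathcal O}$ is nonempty, smooth and connected, of dimension $2\dim\mathcal B+\dim\mathcal O$. These spaces are exactly the symplectic leaves of $\mathcal P$. The leaf form $\Omega_{\mathcal O}$ pulls back to $\omega+\mu^*\omega_{\rm KKS}$ on $\mu^{-1}(\mathcal O)$, where $\omega_{\rm KKS}([a,y],[b,y])=\langle y,[a,b]\rangle$.*

Fix a parabolic $P=MN$ with Levi factor $M$ and unipotent radical $N$. Then $\mathfrak p=\mathfrak m\oplus\mathfrak n=\mathfrak n^\perp$, and the form is nondegenerate on $\mathfrak m$. Let $\mathfrak z$ be the centre of $\mathfrak m$; its elements are the *masses*. The set $\mathfrak z^{\rm reg}=\{m\in\mathfrak z:G_m=M\}$ is dense and open in $\mathfrak z$.

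Fix a nilpotent orbit $\mathcal C=M\cdot e\subset[\mathfrak m,\mathfrak m]$, and put
$$
S_m=m+\mathcal C+\mathfrak n,\qquad
\delta=\dim\mathfrak g-\dim\mathfrak m+\dim\mathcal C=2\dim\mathfrak n+\dim\mathcal C .
$$
The space $\mathcal V=\mathcal U/N$ is a principal $M$-bundle over $\mathcal B_P=\mathcal U/P$. Let $\mu_M:T^*\mathcal V\to\mathfrak m$ be its moment map. Projection to $\mathfrak z$ defines
$$
q:\widetilde{\mathcal L}=\mu_M^{-1}(\mathfrak z+\mathcal C)/M\longrightarrow\mathfrak z .
$$

**Theorem B.**

1. *The map $q$ is smooth and surjective. Each fibre $\widetilde{\mathcal L}_m$, with its reduced form $\Omega_m$, is symplectic of dimension $2\dim\mathcal B+\delta$.*
2. *For every $m\in\mathfrak z$, a unique $G$-orbit $\mathcal O_m$ meets $S_m$ in a dense open subset $S_m^\circ$, and $\dim\mathcal O_m=\delta$. We have $\widetilde{\mathcal L}_m=\mu^{-1}(S_m)/P$, and the forgetful map*
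$$
f_m:\widetilde{\mathcal L}_m^\circ:=\mu^{-1}(S_m^\circ)/P\longrightarrow\mathcal L_{\mathcal O_m}
$$
*is a finite étale symplectic cover. Its degree is the generalized Springer degree, that is, the generic degree of $G\times^P\overline{S_m}\to\overline{\mathcal O_m}$.*
3. *For $m\in\mathfrak z^{\rm reg}$, the map $f_m$ is a symplectomorphism from the whole fibre $\widetilde{\mathcal L}_m$ onto $\mathcal L_{G\cdot(m+e)}$.*

By definition, $\mathcal O_0$ is the induced orbit $\operatorname{Ind}_{\mathfrak m}^{\mathfrak g}(\mathcal C)$.

Using a partition of unity, choose a $C^\infty$ connection form $A$ on $\pi:\mathcal V\to\mathcal B_P$ that is complex linear on tangent spaces. Its $\mathfrak z$-component is a connection on the principal $M/[M,M]$-bundle $\mathcal V/[M,M]$. The curvature $F$ of this torus connection is a closed $\mathfrak z$-valued two-form on $\mathcal B_P$. We also write $F$ for its pullbacks. Define
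$$
Y=T^*\mathcal B_P\times_{\mathcal B_P}(\mathcal V\times^M\mathcal C),
$$
$$
\psi_m:Y\to\widetilde{\mathcal L}_m,\qquad
(\beta,[v,e'])\longmapsto\big[\pi^*\beta+\langle m+e',A_v\rangle\big].
$$

**Theorem C.** *The maps $\psi_m$ give a $C^\infty$ trivialization of $q$. The form $\Omega_0$ is exact, and*
$$
\psi_m^*\Omega_m=\psi_0^*\Omega_0-\langle m,F\rangle .
$$
*Hence $[\psi_m^*\Omega_m]=\langle m,c\rangle$, where*
$$
c=-[F]\in H^2(Y,\mathbb C)\otimes\mathfrak z\cong H^2(Y,\mathbb C)\otimes\mathfrak z^*.
$$
*The class $c$ is independent of $A$. It is $-2\pi i$ times the characteristic class $[F/2\pi i]$ of the pullback of $\mathcal V/[M,M]$ to $Y$.*

## 3. Proof of Theorem A

Let $W\to\mathcal B$ be an étale chart trivializing $\mathcal U$. Write covectors on $W\times G$ as $\beta+\langle\xi,g^{-1}dg\rangle$. Then $T^*\mathcal U|_W=T^*W\times G\times\mathfrak g$, with
$$
\mu(\beta,g,\xi)=\xi,\qquad (\beta,g,\xi)h=(\beta,gh,h^{-1}\cdot\xi).
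$$
For a closed subgroup $K\subset G$ and a $K$-stable locally closed subvariety $S\subset\mathfrak g$, it follows that
$$
\big(\mu^{-1}(S)/K\big)\big|_W=T^*W\times(G\times^KS).\tag{1}
$$
These local quotients glue by étale descent. When $K=G$, the last factor is $S$.

Thus $\mathcal P$ is smooth, and $\mathcal L_{\mathcal O}$ is a smooth locally closed subspace, locally equal to $T^*W\times\mathcal O$. It is nonempty and has the stated dimension. It is connected because it is a fibre bundle over $\mathcal B$ with connected fibres.

Fix $y\in\mathcal O$. In the charts, the projection
$$
r_y:\mu^{-1}(y)\longrightarrow\mathcal L_{\mathcal O}
$$
is the identity of $T^*W$ times $G\to G/G_y$. So $r_y$ is a principal $G_y$-bundle.

Let $x\in\mu^{-1}(y)$. The differentials of local $G$-invariant functions fill the annihilator of $\mathfrak g_x^\#=T_x(xG)$. Their Hamiltonian vectors therefore fill
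$$
(\mathfrak g_x^\#)^{\perp_\omega}=\ker d\mu_x=T_x\mu^{-1}(y).
$$
These vectors project to the Hamiltonian vectors of the corresponding functions on $\mathcal P$. Since $r_y$ is a surjective submersion, the Hamiltonian vectors of $\mathcal P$ fill exactly $T\mathcal L_{\mathcal O}$ at each point of $\mathcal L_{\mathcal O}$. Hence the connected space $\mathcal L_{\mathcal O}$ is open in a leaf. The spaces $\mathcal L_{\mathcal O}$ partition $\mathcal P$ and leaves are connected, so they are the leaves.

On the Hamiltonian vectors of invariant functions $h_1,h_2$, both $\omega$ and $r_y^*\Omega_{\mathcal O}$ take the value $\{h_1,h_2\}$. This gives the identity on which the remaining proofs rest:
$$
\boxed{\,r_y^*\Omega_{\mathcal O}=-d\lambda\big|_{\mu^{-1}(y)}\,}\tag{2}
$$

It remains to check the KKS formula, which shows that our forms agree with those of [KZ26]. We have $T_x\mu^{-1}(\mathcal O)=\ker d\mu_x+\mathfrak g_x^\#$ and $d\mu_x(b^\#)=[y,b]$. For $u,v\in\ker d\mu_x$, the moment identity gives
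$$
\omega(u+a^\#,v+b^\#)=\omega(u,v)+\langle[y,b],a\rangle=\omega(u,v)-\langle y,[a,b]\rangle .
$$
Adding $\mu^*\omega_{\rm KKS}$ leaves $\omega(u,v)$. By (2), this is the value of the pullback of $\Omega_{\mathcal O}$. ∎

## 4. Proof of Theorem B

We first prove the Lie theory that is needed. The statement is known [LS, B].

**Lemma.** *For every $m\in\mathfrak z$, a unique $G$-orbit $\mathcal O_m$ meets $S_m$ in a dense open subset $S_m^\circ$, and $\dim\mathcal O_m=\delta$. The set $S_m^\circ$ is a single $P$-orbit, and $[G_y:P_y]$ is finite for $y\in S_m^\circ$. If $m$ is regular, then $S_m^\circ=S_m$ and this index is one.*

*Proof.* In any finite-dimensional representation of $P$, every element of $\overline{S_m}=m+\overline{\mathcal C}+\mathfrak n$ has the same eigenvalues as $m$. Indeed, on each composition factor $\mathfrak n$ acts by zero, while elements of $\overline{\mathcal C}$ act nilpotently and commute with $m$.

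Suppose first that $m$ is regular, and let $y=m+e'+n\in S_m$. Since $\operatorname{ad}m$ is invertible on $\mathfrak n$, so is $\operatorname{ad}y$. Therefore
$$
[\mathfrak p,y]=[\mathfrak m,e']+\mathfrak n=T_yS_m .
$$
Every $P$-orbit in the irreducible variety $S_m$ is thus open, so $S_m=P\cdot(m+e)$. Uniqueness of Jordan decomposition gives $G_{m+e}=M_e\subset P$. Hence the index is one, and $\dim G\cdot(m+e)=\dim G-\dim M_e=\delta$.

For arbitrary $m$, consider
$$
D=\{(m,\xi)\in\mathfrak z\times\mathfrak g:\ \xi\in G\cdot\overline{S_m}\}.
$$
This is the image of $G\times^P(\mathfrak z+\overline{\mathcal C}+\mathfrak n)$, a closed irreducible subvariety of $G/P\times\mathfrak z\times\mathfrak g$. Since $G/P$ is projective, $D$ is closed and irreducible. The fibres of $D\to\mathfrak z$ over $\mathfrak z^{\rm reg}$ have dimension at least $\delta$. By the fibre dimension theorem, so does every fibre $G\cdot\overline{S_m}$.

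Each fibre is a finite union of orbits. Indeed, its elements have fixed eigenvalues in a faithful representation of $G$, and only finitely many elements of a Cartan subalgebra have those eigenvalues. So there are finitely many semisimple parts up to conjugacy, and each of their centralizers has finitely many nilpotent orbits.

The irreducible variety $G\cdot\overline{S_m}$ therefore has a dense open orbit $\mathcal O_m$, of dimension at least $\delta$. This orbit meets $\overline{S_m}$ in a nonempty open set. Hence $S_m^\circ=S_m\cap\mathcal O_m$ is dense and open in $S_m$, and no other orbit can have this property. For any $y\in S_m^\circ$,
$$
\begin{aligned}
\dim S_m&\ \ge\ \dim P-\dim P_y\ \ge\ \dim P-\dim G_y\\
&\ =\ \dim\mathcal O_m-\dim\mathfrak n\ \ge\ \delta-\dim\mathfrak n\ =\ \dim S_m .
\end{aligned}
$$
All three inequalities are thus equalities. The first says that every $P$-orbit in $S_m^\circ$ is open, so there is only one. The second says that $[G_y:P_y]$ is finite. The third says that $\dim\mathcal O_m=\delta$. ∎

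**The family.** The space $\mathcal B_P$ is a $G/P$-bundle over $\mathcal B$. It is therefore smooth and connected, of dimension $\dim\mathcal B+\dim\mathfrak n$, and §3 applies to the $M$-bundle $\mathcal V\to\mathcal B_P$.

By (1), over a chart $W'\to\mathcal B_P$ the map $q$ is the projection $T^*W'\times\mathfrak z\times\mathcal C\to\mathfrak z$. So $q$ is smooth and surjective. Since $m+\mathcal C$ is an $M$-orbit, Theorem A shows that $\widetilde{\mathcal L}_m$ is symplectic, of dimension $2\dim\mathcal B_P+\dim\mathcal C=2\dim\mathcal B+\delta$. This proves part 1.

**The cover.** A covector on $\mathcal U$ comes from $\mathcal V=\mathcal U/N$ exactly when it kills the $N$-directions, that is, when its moment lies in $\mathfrak n^\perp=\mathfrak p$. We obtain a $P$-equivariant principal $N$-bundle
$$
s:\mu^{-1}(\mathfrak p)=\mathcal U\times_{\mathcal V}T^*\mathcal V\longrightarrow T^*\mathcal V,
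\qquad s^*\lambda_{\mathcal V}=\lambda_{\mathcal U}\big|_{\mu^{-1}(\mathfrak p)}.\tag{3}
$$
Evaluating the last identity on $a^\#$, for $a\in\mathfrak m$, shows that $\mu_M\circ s$ is the $\mathfrak m$-component of $\mu$. Hence $\widetilde{\mathcal L}_m=\mu^{-1}(S_m)/P$.

Choose $y\in S_m^\circ$, so that $S_m^\circ=P\cdot y$ by the Lemma. The map $r_y$ factors as
$$
\mu^{-1}(y)\xrightarrow{\ \tilde r\ }\widetilde{\mathcal L}_m^\circ\xrightarrow{\ f_m\ }\mathcal L_{\mathcal O_m}.
$$
In the charts (1), this is the identity of $T^*W$ times
$$
G\longrightarrow G/P_y\longrightarrow G/G_y .
$$
Thus $\tilde r$ is a surjective submersion, and $f_m$ is a finite étale cover of degree $[G_y:P_y]$. This is the generalized Springer degree, because $G/P_y=G\times^PS_m^\circ$ is dense and open in $G\times^P\overline{S_m}$.

**The forms.** Let $\bar y\in m+\mathcal C$ be the $\mathfrak m$-component of $y$. Then $\tilde r=r_{\bar y}\circ s$, where $r_{\bar y}:\mu_M^{-1}(\bar y)\to\widetilde{\mathcal L}_m$ is the projection for $\mathcal V$. Apply (2) to $\mathcal V$, then (3), then (2) to $\mathcal U$:
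$$
\tilde r^*\Omega_m=-d\lambda_{\mathcal U}\big|_{\mu^{-1}(y)}=r_y^*\Omega_{\mathcal O_m}=\tilde r^*f_m^*\Omega_{\mathcal O_m}.
$$
Pullback by $\tilde r$ is injective on forms, so $f_m$ is symplectic. This proves part 2.

For regular $m$, the Lemma gives $S_m^\circ=S_m\ni m+e$ and degree one. This proves part 3. ∎

## 5. Proof of Theorem C

In this section, $\lambda$ is the tautological form on $T^*\mathcal V$.

Every covector at $v\in\mathcal V$ is uniquely of the form $\pi^*\beta+\langle\xi,A_v\rangle$, and $\xi$ is its moment. This decomposition is smooth and $M$-equivariant. Restricting it to $\xi\in\mathfrak z+\mathcal C$ and dividing by $M$ shows that the maps $\psi_m$ form a diffeomorphism $\mathfrak z\times Y\to\widetilde{\mathcal L}$ over $\mathfrak z$.

**The tautological form descends at $m=0$.** If $a\in\mathfrak m$ commutes with $e$, then $\langle e,a\rangle=0$. Indeed, the centre and the simple ideals of $\mathfrak m$ are mutually orthogonal, and $e$ has no central component. On each simple ideal, the form is a multiple of the Killing form, and $\operatorname{ad}e\circ\operatorname{ad}a$ is nilpotent, hence traceless.

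Now consider the principal $M_e$-bundle $r_e:\mu_M^{-1}(e)\to\widetilde{\mathcal L}_0$. The restriction of $\lambda$ is $M_e$-invariant. It is horizontal because $\lambda(a^\#)=\langle e,a\rangle=0$ for $a\in\operatorname{Lie}M_e$. So it equals $r_e^*\vartheta$ for a one-form $\vartheta$ on $\widetilde{\mathcal L}_0$. By (2), $\Omega_0=-d\vartheta$.

**Changing the mass.** The one-form $A_m=\langle m,A\rangle$ is an $M$-invariant smooth section of $T^*\mathcal V$. It has moment $m$, and $dA_m=\langle m,F\rangle$. Let $\tau_m$ be fibrewise translation by $A_m$. It is $M$-equivariant and maps $\mu_M^{-1}(e)$ to $\mu_M^{-1}(m+e)$. By the definition of $\lambda$,
$$
\tau_m^*\lambda=\lambda+A_m,
$$
where $A_m$ is pulled back to $T^*\mathcal V$.

The induced map $\bar\tau_m:\widetilde{\mathcal L}_0\to\widetilde{\mathcal L}_m$ satisfies $\bar\tau_m r_e=r_{m+e}\tau_m$ and $\psi_m=\bar\tau_m\psi_0$. On $\mu_M^{-1}(e)$, identity (2) therefore gives
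$$
r_e^*\bar\tau_m^*\Omega_m=-d(\lambda+A_m)=r_e^*\big(\Omega_0-\langle m,F\rangle\big).
$$
Cancel $r_e^*$ and pull back by $\psi_0$. This gives the stated identity of forms. Since $\Omega_0$ is exact, $[\psi_m^*\Omega_m]=\langle m,c\rangle$.

Finally, the $\mathfrak z$-components of two connections differ by a one-form on $\mathcal B_P$. Their curvatures thus differ by an exact form, so $c$ is independent of $A$. Its description as a characteristic class is the Chern–Weil definition. The segment joining two connections gives an isotopy between their maps $\psi_m$, so the identifications in cohomology are also independent of $A$. ∎

## 6. The logahoric case

Let $X$ be a smooth projective curve with a marked point. Let $\mathsf G$ be a connected semisimple group with centre $Z$, and let $\mathcal G_\theta$ be a parahoric group scheme with connected reductive quotient $L_\theta$ at that point.

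As in [KZ26], let $\mathcal B$ be a nonempty connected component of the moduli space of regularly stable $\mathcal G_\theta$-torsors. These are the stable torsors with automorphism group $Z$. A level structure is a trivialization of the associated $L_\theta$-torsor at the marked point. Let $\mathcal U$ parametrize the torsors in $\mathcal B$ together with a level structure.

The stack of $\mathcal G_\theta$-torsors is a smooth algebraic stack [H]. Its regularly stable part has constant finite inertia $Z$, so it is a $Z$-gerbe over its coarse space. Over suitable étale charts $W\to\mathcal B$ it is therefore $W\times BZ$. In particular, $\mathcal B$ is smooth, and each such $W$ carries a universal torsor.

The level structures on this torsor form a principal $L_\theta$-bundle over $W$. Two of them give isomorphic pairs exactly when they differ by $Z$. Hence $\mathcal U\to\mathcal B$ is a principal bundle for the connected reductive group $G_D=L_\theta/Z$.

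Taking $G=G_D$ in §2 now gives Theorems A, B and C of [KZ26]. Under Serre duality, points of $T^*\mathcal U$ are logahoric Higgs torsors with a level structure, and $\mu$ is the residue [KZ25, Theorem 1.3]. This interprets the spaces in the theorems and is not used in their proofs.

## References

[B] W. Borho, *Über Schichten halbeinfacher Lie-Algebren*, Invent. Math. 65 (1981), 283–317.

[BK] W. Borho and H. Kraft, *Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen*, Comment. Math. Helv. 54 (1979), 61–104.

[CM] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[DFY] P. Dimakis, L. Fredrickson and A. Yae, *Hyperkähler periods in families of parabolic Higgs bundle moduli spaces*, arXiv:2611.21990.

[DH] J. J. Duistermaat and G. J. Heckman, *On the variation in the cohomology of the symplectic form of the reduced phase space*, Invent. Math. 69 (1982), 259–268.

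[H] J. Heinloth, *Uniformization of $\mathcal G$-bundles*, Math. Ann. 347 (2010), 499–528.

[K] M. Kummer, *On the construction of the reduced phase space of a Hamiltonian system with symmetry*, Indiana Univ. Math. J. 30 (1981), 281–291.

[KZ25] G. Kydonakis and L. Zhao, *Level structures on parahoric torsors and complete integrability*, arXiv:2506.12302.

[KZ26] G. Kydonakis and L. Zhao, *Mass deformations and sheets in logahoric Higgs moduli*, arXiv:2610.27934.

[LL] J. C. Lee and S. Lee, *Symplectic leaves of meromorphic Hitchin systems*, arXiv:2606.31123.

[LM] M. Logares and J. Martens, *Moduli of parabolic Higgs bundles and Atiyah algebroids*, J. Reine Angew. Math. 649 (2010), 89–116.

[LS] G. Lusztig and N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. (2) 19 (1979), 41–52.

[MP] J. Marsden and M. Perlmutter, *The orbit bundle picture of cotangent bundle reduction*, C. R. Math. Acad. Sci. Soc. R. Can. 22 (2000).

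[MW] J. Marsden and A. Weinstein, *Reduction of symplectic manifolds with symmetry*, Rep. Math. Phys. 5 (1974), 121–130.

[W] A. Weinstein, *A universal phase space for particles in Yang–Mills fields*, Lett. Math. Phys. 2 (1978), 417–420.
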